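# Sharp asymptotics for the number of infinite branches of the planar radial spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi_r$ be the number of points where the semi-infinite paths of the planar radial spanning tree meet the circle of radius $r$. The best known upper bound was $\chi_r=o(r^{3/4+\epsilon})$. We prove that $\chi_r\sim c_*\sqrt r$ almost surely, identify $c_*$, determine $\mathbb E\chi_r$ up to a polylogarithmic error, and prove a central limit theorem. We also show that almost surely no three semi-infinite paths from the root have the same direction.

## 1. Introduction

Let $N$ be a Poisson process of intensity 1 on $\mathbb R^2=\mathbb C$. Write $B(x,s)$ for the open disc and $B_s=B(0,s)$. For $x\ne0$, the *ancestor* $A(x)$ is the point of $(N\cup\{0\})\cap B_{|x|}$ closest to $x$. The *radial spanning tree* (RST) of Baccelli and Bordenave [1] has edges $[X,A(X)]$, $X\in N$. A *branch* is a semi-infinite path of the RST starting at $0$. Let $\chi_r$ be the number of points where branches meet $\partial B_r$.

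The local limit of the RST is the *directed spanning forest* (DSF), in which each point is joined to the closest point of $N$ with smaller abscissa. The ordinate at abscissa $-t$ of the DSF path from $0$, divided by $\sqrt t$, converges in law to $\mathcal N(0,\sigma^2)$ for some $\sigma\in(0,\infty)$; see [1], or (3) below.

**Previous results.** Baccelli, Coupier and Tran [2] proved that $\mathbb E\chi_r=o(r)$. Using a method of Coupier [4], Coupier, Saha, Sarkar and Tran [6] improved this to $\chi_r=o(r^{3/4+\epsilon})$, almost surely and in expectation. To my knowledge this is the best previous upper bound. The deviation estimates of [1, 7] give the lower bound $r^{1/2-\epsilon}$.

Coupier, Flammant and Tran [5, Conjecture 1.1] conjectured that no direction is reached by three branches. They proved this for the hyperbolic RST and left the Euclidean case open; see also [7].

**Theorem.** *Let $c_*=2\sqrt\pi/\sigma$. There is a constant $C$ such that, as $r\to\infty$:*

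1. *$\mathbb E\chi_r=c_*\sqrt r+O(\log^Cr)$.*
2. *Almost surely, $\chi_r=c_*\sqrt r+O(r^{1/4}\log^Cr)$.*
3. *$r^{-1/4}(\chi_r-c_*\sqrt r)$ converges in law to $\mathcal N\big(0,(3-2\sqrt2)c_*\big)$.*

*Moreover:*

4. *Almost surely, for every vertex on a branch, the asymptotic directions of the branches through it form a set of positive Lebesgue measure. No three branches have the same asymptotic direction.*

We use two known facts about these models.

- **(I1)** [1, Theorem 2.1]. Almost surely every branch has an asymptotic direction, and every direction is that of some branch.
- **(I2)** [6, Theorem 5.1]. The DSF paths from $(0,0)$ and $(0,1)$ fail to meet by abscissa $-t$ with probability at most $C/\sqrt t$.

**Method.** We first prove a local limit estimate for two *independent* RST paths. The expected sign of their final angular difference is then a martingale for the true, interacting paths, except when these are close. Close encounters are controlled by the law of the coalescence radius, which gives a self-improving inequality for that law.

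History sets, the empty-disc estimate and symmetrisation at renewals follow ideas of [1, 6, 7]. Our renewals use Nummelin splitting [10]. The antisymmetric test functions follow Karlin and McGregor [9] and the Pfaffian formulae for coalescing Brownian motions [11]. The constant $3-2\sqrt2$ was found for the Arratia flow in [8].

## 2. Preliminaries

Call $x$ *admissible* if $A(x)$ is unique, and let $\pi_x$ be the polygonal path $x,A(x),A^2(x),\dots,0$. Almost surely all points of $N$, and any fixed point, are admissible. The first lemma is the non-crossing lemma of [2], extended to starting points outside $N$.

**Lemma 1.** *Let $x,y$ be admissible with $|y|\le|x|$, and suppose $y\in N$ or $|y|=|x|$. If $[x,A(x)]$ and $[y,A(y)]$ have no common endpoint, they are disjoint.*

*Proof.* If $|A(x)|<|y|$, the perpendicular bisector of $A(x)$ and $A(y)$ separates the segments. Otherwise $y\in N$ and $|y|<|A(x)|$. Consider the closed discs $\bar B_{|y|}$ and $\bar B(x,|x-A(x)|)$. The points $y,A(y)$ lie only in the first, and $x,A(x)$ lie only in the second. So the radical axis separates the segments. ∎

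The bisector argument also shows that DSF paths do not cross.

We have $\mathbb P(|x-A(x)|>u)\le e^{-\pi u^2/4}$. Hence, by the Mecke formula, for $s,u\ge1$,
$$\mathbb E\,\#\{\text{edges longer than }u\text{ that meet }\bar B_s\}\le Cs^2e^{-cu^2}.\tag{1}$$

Each branch has exactly one vertex $X$ with $|A(X)|\le r<|X|$. The branches sharing this vertex form an *$r$-class*, labelled by $X$. Let $Y_r$ be the number of $r$-classes. It is nondecreasing in $r$.

**Lemma 2.** *$|\chi_r-Y_r|=O(\log^2r)$, both in expectation and almost surely.*

*Proof.* An edge of a branch with one endpoint in $B_r$ and the other outside $\bar B_r$ contributes one to both counts. Any other edge of length at most $\log r$ that meets $\partial B_r$ either has an endpoint on this circle, or has both endpoints in the annulus $\{r<|z|\le r+r^{-1}\log^2r\}$. At most one vertex lies on the circle.

The annulus has area $O(\log^2r)$, as does each disc of radius $\log r$ centred on the circle. For $r\in[k,k+1]$, each of these sets lies in one of polynomially many fixed sets of area $O(\log^2k)$. The claims follow from (1), Poisson tail bounds and Borel–Cantelli. ∎

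It therefore suffices to prove parts 1–3 for $Y_r$.

**Conventions.** Let $R$ be large, $L=\log R$, and $R^{1/3}\le r\le R/2$. We write $f=\tilde O(g)$ if $|f|\le L^Cg$. A quantity is *negligible* if it is $O(R^{-k})$ for every $k$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. All bounds are uniform in the other parameters. Arguments of points are continued continuously along paths.

## 3. One path

### The exploration chain

A *state* is a pair $(x,H)$ with $R^{1/4}\le|x|\le2R$ and
$$H=B_{|x|}\cap\bigcup_iB(y_i,t_i),\qquad |y_i|\ge|x|,\quad t_i\le\min(L,|y_i-x|),$$
where the union is finite. Its *depth* is $h=|x|-\inf_{z\in H}|z|\le L$, with $h=0$ if $H=\emptyset$.

To make a step, take a unit Poisson process on $B_{|x|}\setminus H$ and let $x'$ be its point closest to $x$. Put $t=|x-x'|$ and $p=|x|-|x'|$. If there is no point within distance $L$, the chain is *killed*; we write $t>L$. Otherwise the new state is
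$$\big(x',\,(H\cup B(x,t))\cap B_{|x'|}\big),$$
and its depth satisfies $h'\le\max(h,t)-p$.

By the spatial Markov property of $N$, the chain started from $(x,\emptyset)$ describes $\pi_x$ until its first step longer than $L$.

The *flat chain* is the analogous chain for the DSF. Modulus is replaced by abscissa, $B_{|x|}$ by a half-plane, and $L$ by $\infty$. Lemma 3 and the renewal construction below apply to it with the same proofs, since the curvature terms vanish. We use the same constants for both chains.

**Lemma 3.** *There is $c>0$ such that, from every state,*

*(a) $\mathbb P(t>u)\le e^{-cu^2}$ for $\max(1,h)\le u\le L$;*

*(b) $\mathbb P(t\le L,\ p\ge1/3)\ge c$.*

*Proof.* Put $n=|x|$ and $z_s=(1-s/n)x$. Let $B(y,t_0)$ be one of the discs and $b=|y|-n\geq0$, so that $t_0\le b+h$. For $1/2\le s\le L$,
$$|z_s-y|^2=\Big(1-\frac sn\Big)|x-y|^2+\frac sn(|y|^2-n^2)+s^2\ge t_0^2+2bs+\frac{s^2}2.\tag{2}$$
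If $s\ge h/2$, the right side is at least $(t_0+s/10)^2$, so $B(z_s,s/10)\subset B_n\setminus H$. Taking $s=u/2$ proves (a).

For (b), fix $s\in[1,L]$ and parametrise $\partial B(x,s)$ by the angle $\phi$ from the inward direction. Call $\phi$ *free* if the corresponding point lies in $B_n\setminus H$. Points of $B_n$ have $|\phi|<\pi/2$, and all points with $|\phi|\le\pi/3$ lie in $B_n$.

Suppose $B(y,t_0)$ meets this circle. It does so in an arc centred at the direction $\phi_y$ of $y-x$, and by (2) the arc omits $0$. From $|y|\ge n$ and $|y-x|\le2L$ we get $\cos\phi_y\le L/n$, so $\phi_y\in[5\pi/12,19\pi/12]$. Thus, if the arc contains some $\phi\in(0,\pi/3]$, it contains $[\phi,\pi/2]$.

Hence the set of free positive angles either contains $(0,\pi/3]$ or is contained in it, and likewise for negative angles. Given $t=s$, the direction of the step is uniform on the free angles, so $|\phi|\le\pi/3$ with probability at least $2/3$. In that case $p\ge s/2-s^2/(2n)\ge1/3$. Finally, $\mathbb P(1\le t\le L)\ge e^{-\pi}-o(1)$. ∎

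### Renewals

Separating the cases $t\le h$ and $t>h$, Lemma 3 gives
$$\mathbb E[e^{h'};t\le L]\le(1-2c_1)e^h+C_1$$
for some $c_1,C_1>0$. Fix $\kappa\ge2$ with $C_1\le c_1e^{\kappa-1}$, and put $p_0=e^{-\pi(\kappa+2)^2}$.

Let $\nu_x$ be the law of a point $y$ for which $|x|-|y|$ and $|x|\arg(y/x)$ are independent and uniform on $[\kappa,\kappa+1]$ and $[-1,1]$. It has density at most 1 and is supported in $\bar B(x,\kappa+2)\cap\bar B_{|x|-\kappa}$. So if $h\le\kappa$, the law of $x'$ dominates $p_0\nu_x$.

We may therefore generate each step as follows. Toss a coin with success probability $p_0\min(1,(\kappa-h)_+)$. On success, draw $x'$ from $\nu_x$ and call $x$ a *renewal point*. On failure, use the residual law.

After a success the new history is $B(x,t)\cap B_{|x'|}$, which does not involve $H$ and has depth at most 1. A *block* is the piece of path from one renewal point $w$ to the next, $w^+$. Put $a=\arg(w^+/w)$ and $d=|w|-|w^+|\ge\kappa$. The construction gives two properties.

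- Given the past, the law of a block depends only on $w$. It is equivariant under rotations and reflections fixing $0$.
- A block consists of one step with probability $p_0$. Given this and $d$, the angle $a$ is uniform on $[-1/|w|,1/|w|]$.

Call a block, or the initial segment before the first renewal point, *good* if it is completed without killing in at most $L^2$ steps. A good block has length at most $L^3$, and $|a|\le2L^3/|w|$.

The blocks of the flat chain are i.i.d. up to translation. Let $\mathsf a$ and $\mathsf d$ be their vertical displacement and horizontal progress.

**Lemma 4.** *Blocks and initial segments starting at modulus at least $2R^{1/4}$ are good w.o.p. The length of a flat block has all moments, and*
$$\sigma^2=\mathbb E\mathsf a^2/\mathbb E\mathsf d.\tag{3}$$
*A block starting at modulus $n\ge2R^{1/4}$ satisfies*
$$\mathbb E[a^2;\mathrm{good}]=\sigma^2n^{-2}\,\mathbb E[d;\mathrm{good}]+\tilde O(n^{-3}).\tag{4}$$

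*Proof.* For a large constant $K$, consider $\mathbb E[e^{h'}+K;\ \text{failure},\ t\le L]$. If $h>\kappa-1$, it is at most $(1-c_1)e^h+K$. Otherwise it is at most
$$e^\kappa+C_1+(1-p_0)K\le(1-p_0/2)K.$$
In both cases it is at most $\lambda(e^h+K)$ for a constant $\lambda<1$. So the probability of surviving $j$ steps without a success is at most $\lambda^j(e^h+K)$. Together with $h\le L$ and Lemma 3(a), this proves the first claim.

Within a flat block, the depth never exceeds the longest step made so far. By the same estimates, the probability that the block has more than $u^2$ steps, or a step longer than $u$, is at most $Ce^{-cu^2}$. This gives the moments. Then (3) follows from the renewal central limit theorem.

For (4), start both blocks at $(n,0)$. Within distance $2L^3$ of this point, modulus and abscissa differ by $\tilde O(1/n)$. Suppose the two chains have made the same moves so far. Then the regions available for the next step, within distance $L$, differ by area $\tilde O(1/n)$. The depths, and hence the success probabilities, differ by $\tilde O(1/n)$. The two laws $\nu$ differ by $\tilde O(1/n)$ in total variation.

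So the joint laws of the next coin and step differ by $\tilde O(1/n)$ in total variation. We can therefore couple the blocks to be equal and good with probability $1-\tilde O(1/n)$. In that case $na=\mathsf a+\tilde O(1/n)$ and $d=\mathsf d+\tilde O(1/n)$. This proves (4). ∎

**Lemma 5.** *Let $r\le|x|\le2R$. W.o.p. the path $\pi_x$, up to its first vertex in $B_{r/2}$, is* regular*, meaning that:*

- *all its steps have length at most $L$;*
- *for $s\geq 1$, vertices whose moduli differ by at most $s$ are at most $CsL^2$ steps apart;*
- *its argument stays within $L^5r^{-1/2}$ of $\arg x$.*

*W.o.p. this holds simultaneously for all $x\in N$ with $r\le|x|\le2R$.*

*Proof.* Each block lowers the modulus by at least 1. So w.o.p. the initial segment and all relevant blocks are good, which gives the first two properties. The variables $a\mathbf 1_{\rm good}$ of successive blocks are martingale differences by symmetry. The squares of their bounds $2L^3/|w|$ sum to at most $CL^6/r$, so Azuma's maximal inequality gives the third property. The last statement follows from the Mecke formula. ∎

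For admissible $x,y\in\partial B_R$, let $\rho(x,y)$ be the modulus of the first common vertex of $\pi_x$ and $\pi_y$. Write $x\sim y$ if $\rho(x,y)>r$. This equivalence relation depends only on $N\cap B_R$.

**Lemma 6.** *(a) W.o.p., on every branch, all vertices outside $\bar B_R$ have argument within $R^{-2/5}$ of the direction of the branch.*

*(b) The classes of $\sim$ are intervals for the cyclic order. For a fixed arc of $\partial B_R$ of angle at most 1, w.o.p. the following holds: if its endpoints are equivalent, so are all its admissible points.*

*Proof.* (a) Apply Lemma 5 with $(R,r)$ replaced by $(2^{j+1}R,2^jR)$ for every $j\ge0$. Sum the angular deviations and the failure probabilities.

(b) Let $x,y,x',y'$ be in cyclic order, and let $\pi_x,\pi_{x'}$ merge at $w$ with $|w|>r$. The curve $\pi_y\cup\pi_{y'}$ lies in $\bar B_R$, so it meets the curve from $x$ to $x'$ through $w$. By Lemma 1, $\pi_y$ or $\pi_{y'}$ passes through $w$. This proves the first statement.

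For the second, let $x,x'$ be the endpoints of the arc and $y'$ the antipode of its midpoint. By Lemma 5, $y'\not\sim x$ w.o.p. ∎

## 4. Two independent paths

Let $S,S'$ be states with specified real arguments. Run independent chains from them until their first vertices in $\bar B_r$, and let $\Theta,\Theta'$ be the arguments of these vertices. Define
$$V(S,S')=\mathbb E[\operatorname{sgn}(\Theta'-\Theta);\ \text{neither chain is killed}].$$
The function $V$ is antisymmetric. It is harmonic in each variable at states of modulus greater than $r$, with value $0$ after killing. Put
$$\varepsilon_r(n)=\sqrt{\frac{r}{n(1+|n-r|)}},\qquad F_{n,r}(\delta)=\operatorname{erf}\Big(\frac{\delta}{2\sigma\sqrt{1/r-1/n}}\Big).$$
For $n\ge r+1$, the Lipschitz constant of $F_{n,r}$ is at most $Cn\varepsilon_r(n)$.

**Proposition 7.** *Let $r+1\le n\le R+1$ and $m=\min(n-r,r)$. Suppose the moduli of $S,S'$ are within $2L$ of $n$, and let $\delta$ be the argument of $S'$ minus that of $S$. Then*
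$$V(S,S')=F_{n,r}(\delta)+\tilde O\big(\varepsilon_r(n)+|\delta|r/m\big),\tag{5}$$
$$V(S,S')=F_{n,r}(\delta)+\tilde O\big(\varepsilon_r(n)+r^{-1/2}\big).\tag{6}$$

*Proof.* We may assume $m\ge L^{C_2}$ for a large constant $C_2$, since otherwise $1=\tilde O(\varepsilon_r(n))$. Put $T=1/r-1/n\asymp m/r^2$.

*Conditioning.* Consider one chain. Let $n_j,a_j,d_j$ be the starting modulus and the increments of its $j$-th block, and rotate each block to start on the positive real axis. Record the following information:

- the initial segment;
- for a one-step block, the fact that it has one step, and $d_j$;
- for any other block, the rotated block up to complex conjugation.

Let $\mathcal G$ be generated by the records of both chains. The record of block $j$, together with $n_j$, determines $n_{j+1}$. So the rotated blocks are conditionally independent given $\mathcal G$.

We work on the $\mathcal G$-measurable event that both initial segments and all blocks starting outside $\bar B_r$ are good. It holds w.o.p., and on it
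$$\Theta'-\Theta=\delta'+\sum\zeta_j,\qquad\delta'=\delta+\tilde O(1/n).$$
Here $\delta'$ is $\mathcal G$-measurable. The sum runs over the blocks of both chains, the last block of each being stopped at its first vertex in $\bar B_r$. Given $\mathcal G$, the $\zeta_j$ are independent, symmetric and bounded by $\alpha=2L^3/r$. For one-step blocks they are uniform on $[-1/n_j,1/n_j]$.

*The conditional variance.* Put $b_j=1/(3n_j^2)$ for one-step blocks and $b_j=a_j^2$ for the others. By (4), the variable
$$(b_j-\sigma^2d_jn_j^{-2})\mathbf 1_{\rm good}$$
has mean $\tilde O(n_j^{-3})$ given the earlier blocks, and it is bounded by $\tilde O(n_j^{-2})$. For each chain, summing over $n_j>r$,
$$\sum n_j^{-3}\le\frac{Cm}{r^3},\qquad\sum n_j^{-4}\le\frac{Cm}{r^4},\qquad\sum d_jn_j^{-2}=T+\tilde O(r^{-2}).$$
Stopping the last blocks changes the variance by $\tilde O(r^{-2})$. By Azuma's inequality, $v=\operatorname{Var}(\sum\zeta_j\mid\mathcal G)$ therefore satisfies, w.o.p.,
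$$v=2\sigma^2T+\tilde O(\sqrt m/r^2).\tag{7}$$
For large $C_2$ this gives $v\asymp T$, and also $\alpha L\le\sqrt T$.

At least $m/(3L^3)$ blocks of each chain start at modulus in $(r,2r]$. Each has one step with probability $p_0$ given the past. So w.o.p. at least $L^9$ of them have one step. We restrict to this event and to (7).

*Fourier inversion.* Let $\varphi$ be the conditional characteristic function of $\sum\zeta_j$. For $|\xi|\le1/\alpha$, Taylor expansion of the factors gives
$$|\varphi(\xi)-e^{-v\xi^2/2}|\le C\alpha^2v\xi^4e^{-v\xi^2/3}.$$
For $|\xi|>1/\alpha$, at least $L^9$ factors are bounded in absolute value by $\min(1-cL^{-6},2r/|\xi|)$. So the integral of $|\varphi|$ over this range is negligible. The integral of $e^{-v\xi^2/2}$ over it is $O(\alpha^2v^{-3/2})$.

Thus $\sum\zeta_j$ has an even conditional density $g$. If $g_0$ is the density of $\mathcal N(0,2\sigma^2T)$, then, up to a negligible term,
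$$\|g-g_0\|_\infty\le C\big(\alpha^2+|v-2\sigma^2T|\big)T^{-3/2}=\tilde O(r/m).$$
By Bernstein's inequality, both densities have negligible mass outside $[-L\sqrt T,L\sqrt T]$. Hence also $\|g-g_0\|_1=\tilde O(m^{-1/2})$.

The conditional expectation of the sign is $\int_{-\delta'}^{\delta'}g$, while
$$\int_{-\delta'}^{\delta'}g_0=F_{n,r}(\delta')=F_{n,r}(\delta)+\tilde O(\varepsilon_r(n)).$$
The two bounds on $g-g_0$ now give (5) and (6), because $r/(nm)\le C\varepsilon_r(n)$ and $m^{-1/2}\le C\varepsilon_r(n)+r^{-1/2}$. ∎

## 5. Interacting paths

Fix $k\in\{2,4\}$, angles $0\le\theta_1<\dots<\theta_k\le1$, and $x_i=Re^{\mathrm i\theta_i}$. Put $\rho_{ij}=\rho(x_i,x_j)$, and let $y_i(n)$ be the first vertex of $\pi_{x_i}$ in $\bar B_n$. The *encounter* event $\mathcal C_n^{ij}$ requires that:

- $\rho_{ij}\le n$;
- all steps of the two paths up to $y_i(n)$ and $y_j(n)$ have length at most $L$;
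- $|y_i(n)-y_j(n)|\le L^5$.

**Lemma 8.** *For $r\le n\le R+1$, up to a negligible term,*
$$\mathbb P(\mathcal C^{ij}_n)\le2\,\mathbb P(n-L^{31}<\rho_{ij}\le n).$$

*Proof.* Put $D=\lceil L^6\rceil$. For $|z|=n-L$, let $G(z)$ be the event that the paths from all points of $N\cap B_{n-L}\cap B(z,D)$ have a common vertex of modulus greater than $n-L^{31}$. This event depends only on $N\cap B_{n-L}$. We claim that its probability tends to 1.

Take $z$ on the positive real axis, and start DSF paths from $z+(D,\pm D^2)$. By (I2) and a union bound over unit intervals, they meet within horizontal distance $D^5$ with probability $1-O(D^{-1/2})$. By the law of large numbers for flat blocks, with probability tending to 1 they pass on opposite sides of $B(z,D)$ and stay in $B(z,3D^5)$ until they meet. All DSF paths from $N\cap B(z,D)$ are then trapped between them and pass through their meeting vertex.

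For $x\in B(z,3D^5)$, the regions searched by the RST and the DSF within distance $L$ of $x$ differ by area $\tilde O(1/n)$. By the Mecke formula, with probability $1-\tilde O(1/n)$ all points of $N\cap B(z,3D^5)$ have the same ancestor in both graphs. This proves the claim.

Now take $z=(n-L)y_i(n)/|y_i(n)|$. The event $\mathcal C_n^{ij}$, and on it the point $z$, are determined by $N\setminus B_{n-L}$. Hence $\mathbb P(\mathcal C^{ij}_n\cap G(z))\ge\frac12\mathbb P(\mathcal C^{ij}_n)$. On this intersection, if both paths are regular, their first vertices in $B_{n-L}$ lie in $B(z,D)$. Therefore $n-L^{31}<\rho_{ij}\le n$. ∎

For an antisymmetric array $(v_{ij})$, put
$$\operatorname{Pf}(v)=v_{12}\quad(k=2),\qquad\operatorname{Pf}(v)=v_{12}v_{34}-v_{13}v_{24}+v_{14}v_{23}\quad(k=4).$$
Let $\Phi(S_1,\dots,S_k)=\operatorname{Pf}(V(S_i,S_j))$, and let $\Phi_0$ be its value at the states $(x_i,\emptyset)$. Finally, put
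$$\mathcal E_{ij}(r)=\mathbb E[\varepsilon_r(\rho_{ij});\ \rho_{ij}\ge r/2],\qquad e_2=1/R,\qquad e_4=r^{-1/2}.$$

**Lemma 9.**
$$\mathbb P(x_1,\dots,x_k\text{ are pairwise inequivalent})=\Phi_0+\tilde O\Big(e_k+\sum_{i<j}\mathcal E_{ij}(r)\Big).$$

*Proof.* Explore the $k$ paths in $N$, always moving the one whose current vertex has the largest modulus, with ties broken by index. The state of each path consists of its current vertex and *its own* history. Stop as soon as one of the following happens:

1. a step is longer than $L$;
2. two current vertices coincide outside $\bar B_r$;
3. all current vertices lie in $\bar B_r$.

Because the outermost path moves, two paths with a common vertex outside $\bar B_r$ occupy it simultaneously, unless we have stopped earlier. Before stopping, the current moduli are within $L$ of each other.

Let $M_l$ be the value of $\Phi$ after $l$ steps. Set it to $0$ upon stopping in case 1 or 2, and keep it constant after stopping. Then $|M_l|\le3$, and there are at most $k(1+\#(N\cap B_R))$ steps. By Cauchy–Schwarz, events of negligible probability contribute negligibly to the sums below.

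*Distant steps.* Call a step from $x$ *close* if some vertex already found on another path lies within $2L$ of $x$. This is known before the step is made. If the step is not close, the other paths have revealed nothing in $B(x,L)$. The step then has the law of the single-path chain and cannot cause a merger. Since $\Phi$ is harmonic in each state, such steps contribute zero to $\mathbb EM_\infty-\Phi_0$.

*Close steps.* Suppose all $k$ paths are regular. Consider a step of path $i$ that is close to path $j$ and starts at modulus in $(n-1,n]$, where $n\in r+\{1,2,\dots\}$. By regularity, $y_i(n)$, $y_j(n)$ and the two current vertices are within $CL^4$ of each other. In particular, $\mathcal C_n^{ij}$ holds.

Regularity also prevents winding. So the two current arguments differ by $\tilde O(1/n)$, both before and after the step. We claim that at both times
$$|M|=\tilde O(\varepsilon_r(n)+e_k).$$
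For $k=2$ this follows from (5) and the Lipschitz bound for $F_{n,r}$. For $k=4$, use (6) to replace each $V$ by $F_{n,r}$ of the corresponding difference of arguments. The resulting Pfaffian vanishes when two arguments coincide, and the Lipschitz bound applies again.

For each $n$ there are at most $CL^2$ such steps.

*The final value.* Suppose the paths are regular and no $\mathcal C_r^{ij}$ occurs. If two of the $x_i$ are equivalent, then $M_\infty=0$.

Otherwise, stop each polygonal path when it first hits $\partial B_r$. By Lemma 1 these curves are almost surely disjoint. In polar coordinates they cross the strip $[r,R]\times\mathbb R$, so their final arguments are in increasing order. Each hitting point is within distance $CL^4$ of the corresponding $y_i(r)$, and the $y_i(r)$ are more than $L^5$ apart. So the arguments of the $y_i(r)$ are also increasing, and $M_\infty=1$.

Combining these facts, the error in the lemma is, up to a negligible term,
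$$\tilde O\Big(\sum_{i<j}\ \sum_{\substack{n\in r+\{0,1,\dots\}\\ n\le R+1}}(\varepsilon_r(n)+e_k)\,\mathbb P(\mathcal C_n^{ij})\Big).$$
Now apply Lemma 8, noting that $\varepsilon_r(n)=\tilde O(\varepsilon_r(\rho))$ when $|n-\rho|\le L^{31}$. ∎

The error term in Lemma 9 involves the law of the coalescence radius, which is what the lemma estimates. We now close this loop.

**Proposition 10.** *Let $R=r^2$ and $F(\delta)=\operatorname{erf}\big(\delta\sqrt r/(2\sigma)\big)$. With $\delta=\theta_2-\theta_1$,*
$$\mathbb P(x_1\not\sim x_2)=F(\delta)+\tilde O(\delta+r^{-3/2}).\tag{8}$$
*For $k=4$,*
$$\mathbb P(x_1,\dots,x_4\text{ pairwise inequivalent})=\operatorname{Pf}\big(F(\theta_j-\theta_i)\big)+\tilde O(\theta_4-\theta_1+r^{-1/2}).\tag{9}$$

*Proof.* At first we keep $R$ fixed and let $r$ vary. Write $\rho=\rho_{12}$ and
$$q(s)=\mathbb P(\rho\le s),\qquad f(s)=F_{R,s}(\delta),\qquad\omega(s)=\delta+\sqrt s/R.$$
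For $0\le j\le13$, put
$$K_j=[4^jR^{1/3},2^{-j-1}R],\qquad\Delta_j=\sup_{K_j}|q-f|/\omega.$$
Clearly $\Delta_0\le R$. For $s\in K_0$, Lemma 9, estimate (5) and differentiation of $f$ give
$$|q(s)-f(s)|=\tilde O\big(\omega(s)+\mathcal E_{12}(s)\big),\qquad0\le f'(s)\le C\delta/\sqrt s.\tag{10}$$

We claim that for $j\le12$, $r\in K_{j+1}$ and $1\le w\le r$,
$$\mathbb E\Big[\sqrt{\frac r{\rho\,(w+|\rho-r|)}}\ ;\ \rho>\frac r4\Big]=\tilde O\big(\omega(r)(1+\Delta_jw^{-1/2})\big).\tag{11}$$
The part where $\rho>\max K_j$ contributes $O(\sqrt r/R)$. Split the rest according to $u\le w+|\rho-r|<2u$, where $u$ takes the $O(L)$ relevant values $2^iw$.

On such a piece, $\rho$ lies in a subinterval of $K_j$ of length $O(u)$ whose points are comparable to $r+u$. By (10) and the definition of $\Delta_j$, the piece has probability at most
$$\frac{C\delta u}{\sqrt{r+u}}+C\Delta_j\,\omega(r)\sqrt{\frac{r+u}r}.$$
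On it the integrand is at most $C\sqrt{r/((r+u)u)}$. The product of these two bounds is at most $C\delta+C\Delta_j\omega(r)u^{-1/2}$, which proves (11).

Since $q$ is nondecreasing, $q(r)$ lies between its averages over $[r-\sqrt r,r]$ and $[r,r+\sqrt r]$. On these intervals $f$ varies by $O(\delta)$. The average of $\mathcal E_{12}(s)$ over either interval is at most a constant times the left side of (11) with $w=\sqrt r$. Thus (10) and (11) give
$$\Delta_{j+1}=\tilde O(1+R^{-1/12}\Delta_j).$$
Twelve iterations yield $\Delta_{12}=\tilde O(1)$.

Now take $r=\sqrt R\in K_{13}$. Since $f(r)=F(\delta)+O(\delta)$, we obtain (8). Taking $j=12$ and $w=1$ in (11) gives $\mathcal E_{12}(r)=\tilde O(\delta+r^{-3/2})$, and likewise for every pair. Lemma 9 and (6) then give (9). ∎

## 6. Proof of parts 1 and 4

From now on $R=r^2$. For a finite set $\mathcal P\subset\partial B_R$, let $Z(\mathcal P)$ be the number of its points that are not equivalent to their counterclockwise successor in $\mathcal P$. By transitivity, $Z$ is nondecreasing in $\mathcal P$. By Lemma 6(b), it differs by at most 1 from the number of classes meeting $\mathcal P$.

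Suppose $\mathcal P$ is deterministic, with largest angular gap $\delta_*\le1$. Sum (8) over the gaps, using rotation invariance and $\operatorname{erf}y=2y/\sqrt\pi+O(y^3)$. This gives
$$\mathbb EZ(\mathcal P)=c_*\sqrt r+\tilde O\big(1+r^{-3/2}\#\mathcal P+r^{3/2}\delta_*^2\big).\tag{12}$$

In what follows, events of negligible probability contribute negligibly to all expectations, by (1) and Cauchy–Schwarz.

### The mean

Put $R'=R+L$ and consider the RST built from $N\setminus B_R$. Let $\mathcal X$ be the set of labels of its $R'$-classes that have modulus at most $R'+L$. Then $\mathcal X$ is independent of $N\cap B_R$, and $\mathbb E\#\mathcal X=\tilde O(R)$.

By (1), w.o.p. no edge of the true RST meeting $\bar B_{R'}$ is longer than $L$. Then every vertex outside $\bar B_{R'}$ has the same ancestor in both trees, and $\mathcal X$ is exactly the set of labels of the true $R'$-classes.

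For $X\in\mathcal X$, let $J_X\subset\partial B_R$ be the arc of length $L^5$ centred at $RX/|X|$. Let $\mathcal P$ be the set of clockwise endpoints of these arcs. By (I1) and Lemma 6(a), w.o.p. all gaps of $\mathcal P$ are at most $2R^{-2/5}=2r^{-4/5}$.

Let $[U,A(U)]$ be the edge of $\pi_X$ with $|A(U)|<R<|U|$, and let $x_X$ be the point where it meets $\partial B_R$. The disc centred at $x_X$ with $A(U)$ on its boundary is internally tangent to $B(U,|U-A(U)|)$. Hence $x_X$ is admissible and $A(x_X)=A(U)$. So w.o.p. $Y_r$ is the number of classes of $\sim$ among the points $x_X$.

By Lemma 5, w.o.p. $x_X\in J_X$ for all $X$. Apply Lemma 6(b) conditionally on $N\setminus B_R$. W.o.p., whenever the endpoints of $J_X$ are equivalent, $x_X$ is equivalent to them. By (8), the endpoints are inequivalent with conditional probability $\tilde O(r^{-3/2})$. Therefore
$$\mathbb E|Y_r-Z(\mathcal P)|=\tilde O(1+r^{-3/2}\,\mathbb E\#\mathcal X).\tag{13}$$
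Applying (12) conditionally, we obtain
$$\mathbb EY_r=c_*\sqrt r+\tilde O(1+r^{-3/2}\,\mathbb E\#\mathcal X).\tag{14}$$

The bound $\mathbb E\#\mathcal X=\tilde O(r^2)$ first gives $\mathbb EY_r=\tilde O(\sqrt r)$ for all large $r$. Applied at radius $R'$, this gives $\mathbb E\#\mathcal X=\tilde O(r)$. So the errors in (13) and (14) are $\tilde O(1)$. This proves part 1.

### Directions

Call a class of branches *thin* if its set of asymptotic directions has Lebesgue measure zero, and *thick* otherwise. This set is compact, by Lemma 6(a), Borel–Cantelli and the finiteness of every $Y_s$. Let $Y_r^\circ$ be the number of thin $r$-classes. It is nondecreasing in $r$, since every subclass of a thin class is thin.

An $r$-class is thick exactly when it contains a thick $R'$-class. By (I1), the directions of the thick $R'$-classes have full measure, so they are dense. The proof of (14) therefore applies unchanged when $\mathcal X$ is restricted to the labels of thick classes, a restriction determined by $N\setminus B_R$. It gives $\mathbb E(Y_r-Y_r^\circ)=c_*\sqrt r+\tilde O(1)$. Hence
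$$\mathbb EY_r^\circ=\tilde O(1).\tag{15}$$

For each $X\in\mathcal X$ labelling a thin class, consider the arc of $\partial B_R$ of angle $10R^{-2/5}$ centred at $RX/|X|$. W.o.p. it contains both $x_X$ and some $x_{X'}$ with $X'$ labelling a thick class. By Lemma 6(b), w.o.p. the $r$-class containing the branches through $X$ is then thick, unless the endpoints of this arc are inequivalent. By (8), the latter event has conditional probability $O(r^{-3/10})$.

Every thin $r$-class contains a thin $R'$-class. So, up to a negligible term,
$$\mathbb EY_r^\circ\le Cr^{-3/10}\,\mathbb EY^\circ_{R'}.$$
By (15) the right side tends to $0$. Since $Y^\circ_r$ is nondecreasing, almost surely there is no thin class at any radius. The branches through a given nonzero vertex form a class, so the first assertion of part 4 follows.

The second follows as in [5]. Suppose three branches had direction $\theta$. Far from the origin they are disjoint curves in a narrow sector around $\theta$, so one lies between the other two. By Lemma 1, every branch through a distant vertex of the middle one stays between the outer two from then on, and so has direction $\theta$. This would be a thin class. ∎

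## 7. Proof of parts 2 and 3

Take $\beta\in\{2/3,3/4\}$, $M=\lceil r^\beta\rceil$ and $\delta=2\pi/M$. Let $\mathcal Q$ consist of the points $z_j=Re^{\mathrm ij\delta}$, $j\in\mathbb Z/M\mathbb Z$. Put
$$I_j=\mathbf 1\{z_j\not\sim z_{j+1}\},\qquad Z=Z(\mathcal Q)=\sum_jI_j.$$

Let $\mathcal P$ be the random set of Section 6. By monotonicity,
$$|Z(\mathcal P)-Z(\mathcal Q)|\le2Z(\mathcal P\cup\mathcal Q)-Z(\mathcal P)-Z(\mathcal Q).$$
Applying (12) to the three sets and using (13), we get
$$\mathbb E|Y_r-Z|+|\mathbb EZ-c_*\sqrt r|=\tilde O(r^{3/2-2\beta}).\tag{16}$$

### Finite range of dependence

Define $I_j'$ to equal $I_j$ if the paths from $z_j$ and $z_{j+1}$, up to their first vertices in $\bar B_r$, have steps at most $L$ and stay within angle $L^5r^{-1/2}$ of their starting points. Otherwise put $I_j'=0$. W.o.p. $I_j'=I_j$ for all $j$.

The variable $I_j'$ is determined by $N$ in the sector of half-angle $2L^5r^{-1/2}$ around $z_j$. So two families of these variables are independent when their index sets are at cyclic distance greater than
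$$\ell=\lceil4L^5r^{-1/2}/\delta\rceil=\tilde O(r^{\beta-1/2}).$$
We use $I_j$ and $I_j'$ interchangeably below, at negligible cost.

### Covariances

Consider four points of $\mathcal Q$ in increasing order on a short arc, and let $s_{ij}$ indicate that the $i$-th and $j$-th are inequivalent. By Lemma 6(b), w.o.p.
$$1-s_{ij}=\prod_{i\le l<j}(1-s_{l,l+1}).$$
Then $s_{12}s_{23}s_{34}$ indicates pairwise inequivalence, and
$$s_{12}s_{34}=s_{12}s_{23}s_{34}+s_{13}+s_{24}-s_{23}-s_{14},\qquad s_{12}s_{23}=s_{12}+s_{23}-s_{13}.$$

Put $W=1-\operatorname{erf}$ and $\eta=\delta\sqrt r/(2\sigma)$, so that $\eta\to0$ and $\ell\eta\asymp L^5$. Take expectations in these identities and apply Proposition 10. For $1\le j\le2\ell$ we get
$$\begin{aligned}\operatorname{Cov}(I_0,I_j)&=W((j+1)\eta)\,W((j-1)\eta)-W(j\eta)^2+\tilde O(r^{-1/2})\\&=\eta^2(WW''-W'^2)(j\eta)+O(\eta^3)+\tilde O(r^{-1/2}).\end{aligned}\tag{17}$$
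By (8), $\operatorname{Var}I_0\sim2\eta/\sqrt\pi$. Integration by parts gives
$$\int_0^\infty(WW''-W'^2)=\frac2{\sqrt\pi}-2\int_0^\infty W'^2=\frac2{\sqrt\pi}(1-\sqrt2).$$
Since $2M\eta/\sqrt\pi=c_*\sqrt r$, summing (17) over $1\le j\le\ell$ yields
$$\operatorname{Var}Z=(3-2\sqrt2+o(1))\,c_*\sqrt r+\tilde O(r^{2\beta-1}).\tag{18}$$

Cut the cycle of indices into $K=O(\sqrt r)$ intervals, each of length between $\ell$ and $2\ell$. Let $U_1,\dots,U_K$ be the centred sums of the $I_j'$ over these intervals. They have a cycle as dependency graph. By (8) and (17),
$$|U_i|\le2\ell,\qquad\mathbb EU_i^2=\tilde O(\ell\eta+\ell^2\eta^2+\ell^2r^{-1/2})=\tilde O(1).\tag{19}$$

### The central limit theorem

Take $\beta=2/3$. By (18), $\operatorname{Var}Z\sim(3-2\sqrt2)c_*\sqrt r$.

For centred variables with a dependency graph of bounded degree, the Kolmogorov distance between their normalised sum and $\mathcal N(0,1)$ is at most
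$$CK\max_i\mathbb E|U_i|^3\Big/\Big(\operatorname{Var}\sum_iU_i\Big)^{3/2};$$
see [3, Theorem 2.7]. By (19) this is $\tilde O(r^{1/2+1/6-3/4})$, which tends to $0$. The error in (16) is $\tilde O(r^{1/6})=o(r^{1/4})$. This proves part 3.

### The almost sure estimate

Take $\beta=3/4$, and split the $U_i$ into three families, each consisting of independent variables. By (19) and Bernstein's inequality, $|Z-\mathbb EZ|=\tilde O(r^{1/4})$ w.o.p. The error in (16) is now $\tilde O(1)$. So Markov's inequality gives, for a suitable $C$ and all large $r$,
$$\mathbb P\big(|Y_r-c_*\sqrt r|>r^{1/4}\log^Cr\big)\le r^{-1/4}(\log r)^{-2}.$$

This is summable along $r=j^4$, so by Borel–Cantelli part 2 holds along that sequence. Between consecutive terms, $\sqrt r$ increases by $2j+1=O(r^{1/4})$. Since $Y_r$ is nondecreasing, the estimate extends to all $r$. With Lemma 2, this completes the proof of the theorem. ∎

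## References

1. F. Baccelli, C. Bordenave, The radial spanning tree of a Poisson point process. *Ann. Appl. Probab.* 17 (2007), 305–359.
2. F. Baccelli, D. Coupier, V. C. Tran, Semi-infinite paths of the two-dimensional radial spanning tree. *Adv. Appl. Probab.* 45 (2013), 895–916.
3. L. H. Y. Chen, Q.-M. Shao, Normal approximation under local dependence. *Ann. Probab.* 32 (2004), 1985–2028.
4. D. Coupier, Sublinearity of the number of semi-infinite branches for geometric random trees. *Electron. J. Probab.* 23 (2018).
5. D. Coupier, L. Flammant, V. C. Tran, Thick trace at infinity for the hyperbolic radial spanning tree. arXiv:2301.02717.
6. D. Coupier, K. Saha, A. Sarkar, V. C. Tran, The 2d-directed spanning forest converges to the Brownian web. *Ann. Probab.* 49 (2021), 435–484.
7. T. Garcia-Sanchez, The radial spanning tree is straight in all dimensions. arXiv:2601.08667.
8. E. V. Glinyanaya, V. V. Fomichov, The central limit theorem for the number of clusters of the Arratia flow. arXiv:1712.05098.
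9. S. Karlin, J. McGregor, Coincidence probabilities. *Pacific J. Math.* 9 (1959), 1141–1164.
10. E. Nummelin, A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* 43 (1978), 309–318.
11. R. Tribe, O. Zaboronski, Pfaffian formulae for one dimensional coalescing and annihilating systems. *Electron. J. Probab.* 16 (2011), 2080–2103.
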